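\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Princ}{Princ}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Req}{Req}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{illustration}[theorem]{Illustration}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Principal congruences of semimodular and modular lattices]
{Representing an ordered set by principal congruences\\ of a semimodular or modular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a finite bounded ordered set. G.~Gr\"atzer proved that $P$ is isomorphic to the ordered set of principal congruences of a finite lattice. He asked whether this can be done with a semimodular lattice, or with a countable modular lattice.

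We give a nine-element $P$ for which no finite semimodular lattice works, and a five-element $P$ for which no modular lattice works. More generally, assume that no element of $P$ with exactly two lower covers is their join. Then $P$ is represented by a finite semimodular lattice iff its order dimension is at most two, and by a modular lattice iff it is a chain. If we allow infinite length, then semimodular lattices represent all bounded ordered sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
We say that a lattice $L$ \emph{represents} an ordered set $P$ if $P$ is isomorphic to $\Princ L$, the set of principal congruences of $L$ ordered by inclusion. Theorem~2 of G.~Gr\"atzer \cite{G13} states that every bounded ordered set $P$ is represented by a bounded lattice, and by a finite lattice if $P$ is finite. Two of the questions raised in that paper are the following.

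\smallskip
\textbf{Problem 6 of \cite{G13}.} Does this theorem hold with semimodular lattices?

\smallskip
\textbf{Problem 8 of \cite{G13}.} Is every finite bounded ordered set represented by a countable modular lattice?
\smallskip

For congruence lattices, both analogous statements are true. Every finite distributive lattice is the congruence lattice of a finite semimodular lattice, by G.~Gr\"atzer, H.~Lakser, and E.\,T.~Schmidt \cite{GLS}, and of a countable modular lattice, by E.\,T.~Schmidt~\cite{S74}.

\subsection{Two illustrations}
Principal congruences behave differently. Let $P_9$ be the nine-element lattice with atoms $a_1,a_2,a_3$ and dual atoms $b_1,b_2,b_3,c$, in which the upper covers of $a_i$ are $b_i$ and $c$.

\begin{illustration}\label{I:nine}
No semimodular lattice of finite length represents $P_9$.
\end{illustration}

Here is the idea. Label each prime interval of such a lattice by the congruence it generates. It turns out that the labels $a_1,b_2,a_3$, after renumbering, occur in this order on every maximal chain. All the labels $c$ must then lie on one side of the labels~$b_2$, and from there $c$ cannot spread to both $a_1$ and $a_3$.

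\begin{illustration}\label{I:five}
No modular lattice, finite or infinite, represents $\mathsf M_3$.
\end{illustration}

Both statements are verified in Section~\ref{S:proof}.

\subsection{The result}
Call an element of a finite ordered set a \emph{binary join} if it covers exactly two elements and it is their least upper bound. Neither $P_9$ nor $\mathsf M_3$ has a binary join.

\begin{theorem}\label{T:main}
Let $P$ be a finite bounded ordered set with no binary join.
\begin{enumerate}
\item $P$ is represented by a finite semimodular lattice iff $P$ has order dimension at most two. The same holds for semimodular lattices of finite length.
\item $P$ is represented by a modular lattice iff $P$ is a chain.
\end{enumerate}
\end{theorem}

So Problems 6 and 8 have negative answers. In fact, almost every finite bounded ordered set is a counterexample to both, see Corollary~\ref{C:almost}.

Let us call a representation $L$ \emph{irreducible} if every nonzero principal congruence of $L$ is join-irreducible in $\Con L$. We obtain Theorem~\ref{T:main} from four statements.

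\begin{theorem}\label{T:parts}
Let $P$ be a finite bounded ordered set.
\begin{enumerate}
\item If $P$ has no binary join, then every representation of $P$ is irreducible.
\item If $P$ has an irreducible representation by a semimodular lattice of finite length, then $P$ has dimension at most two.
\item If $P$ has dimension at most two, then $P$ has an irreducible representation by a finite semimodular lattice.
\item If $P$ has an irreducible representation by a modular lattice, then $P$ is a chain or the unit of $P$ is a binary join.
\end{enumerate}
\end{theorem}

We prove (i) in Section~\ref{S:irred}, (ii) in Section~\ref{S:three}, (iii) in Sections~\ref{S:constr} and~\ref{S:congr}, and (iv) in Section~\ref{S:modular}.

One may also read Problem 6 without the finiteness requirement. Then the answer changes, because semimodularity says nothing about a lattice that has no prime intervals. In Section~\ref{S:dense} we prove the following.

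\begin{theorem}\label{T:dense}
Every bounded ordered set is represented by a bounded lattice with no prime intervals, and so by a bounded semimodular lattice.
\end{theorem}

\subsection{Related results}
G.~Cz\'edli \cite{C16} extended the representation theorem to countable directed ordered sets with zero. The finite lattices constructed in \cite{G13} are irreducible representations, see G.~Gr\"atzer and H.~Lakser \cite{GLa}. So irreducibility alone places no restriction on~$P$. The closely related minimal representations are studied for arbitrary finite lattices in \cite{GLb}.

The preprint of G.~Gr\"atzer and E.\,T.~Schmidt \cite{GS} states that every finite bounded ordered set is represented by a finite semimodular lattice. Illustration~\ref{I:nine} refutes this statement. The induction step of \cite{GS} glues in direct products of boundary chains, and these create additional principal congruences.

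Later, G.~Gr\"atzer \cite[Problem 2]{G15b} asked for a characterization of $\Princ L$ for finite semimodular lattices~$L$. Theorem~\ref{T:parts} decides all cases of that problem except the ordered sets of dimension at least three that have a binary join. We do not classify these. Some of them do occur; for instance, the eight-element Boolean lattice represents itself.

Problem 7 of \cite{G13} asks for finite semimodular lattices with a prescribed congruence lattice and prescribed principal congruences. Any finite lattice representing $P_9$ provides data that are realized by a finite lattice but by no finite semimodular one.

\subsection{Notation}
For the basic concepts, see \cite{LTF}. The least and the greatest congruence are $\zero$ and $\one$. For an interval $I=[x,y]$, we write
\[
 \con(I)=\con(x,y),\qquad I\vee z=[x\vee z,y\vee z],\qquad I\wedge z=[x\wedge z,y\wedge z].
\]
The interval $I$ is \emph{trivial} if $x=y$, and it is an \emph{edge} if $x\prec y$. The \emph{color} of an edge $\ee$ is the join-irreducible congruence $\con(\ee)$.

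A lattice is \emph{semimodular} if $\ee\vee z$ is trivial or an edge, for every edge $\ee$ and element~$z$. In the second case, $\ee$ and $\ee\vee z$ are perspective. So in a semimodular lattice,
\begin{equation}\label{E:up}
 \text{if $\ee\vee z$ is nontrivial, then it is an edge of the same color as $\ee$.}
\end{equation}

A \emph{conjugate order} of an ordered set $P$ is a strict order $\sqsubset$ on $P$ under which two distinct elements are comparable iff they are incomparable in $P$. By B.~Dushnik and E.\,W.~Miller \cite{DM}, $P$ has dimension at most two (that is, its order is the intersection of two linear orders) iff it has a conjugate order.

\section{Irreducible representations}\label{S:irred}

If $\Princ L$ is finite, then $\Con L$ is a finite distributive lattice, since every congruence is a join of principal ones. Moreover, every join-irreducible congruence is principal and join-prime, and the greatest element of $\Princ L$ is $\one$.

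We shall use R.\,P.~Dilworth's description of principal congruences, see \cite[Lemma~229 and Theorem~230]{LTF}. A \emph{translate} of an interval $I$ is an interval obtained from $I$ by finitely many steps of the form $J\mapsto J\vee z$ or $J\mapsto J\wedge z$.

\begin{lemma}\label{L:Dilworth}
Let $I$ and $[u,v]$ be intervals of a lattice. Then $\con(u,v)\leq\con(I)$ iff there is a sequence $u=e_0\leq\dots\leq e_m=v$ in which each $[e_j,e_{j+1}]$ is a translate of~$I$.
\end{lemma}

For finite lattices, the next lemma is due to G.~Gr\"atzer and H.~Lakser \cite[Section~2]{GLb}. We adapt their argument with adjacent intervals of a chain.

\begin{lemma}\label{L:pair}
Let $\Con L$ be finite, and let $\gamma\neq\zero$ be a principal congruence that is not join-irreducible. Then there are incomparable join-irreducible congruences $\alpha,\beta\leq\gamma$ whose join is principal.
\end{lemma}

\begin{proof}
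We claim that for all $x<y$, there is a sequence $x=c_0<\dots<c_m=y$ with every $\con(c_j,c_{j+1})$ join-irreducible. Indeed, if $\con(x,y)$ is the join of two smaller congruences, then there is a finite chain from $x$ to $y$ each step of which is collapsed by one of the two. So the claim follows by induction on $\con(x,y)$.

Now let $\gamma=\con(x,y)$ with $x<y$, and take such a sequence with $m$ least. Then $m\geq2$. The congruences $\alpha=\con(c_0,c_1)$ and $\beta=\con(c_1,c_2)$ are incomparable, for otherwise we could omit $c_1$. Their join is $\con(c_0,c_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:parts}(i)}]
Assume that the representation $L$ is not irreducible. Choose $\gamma$ minimal among the nonzero principal congruences that are not join-irreducible. By minimality, $\gamma=\alpha\vee\beta$ with $\alpha,\beta$ as in Lemma~\ref{L:pair}. Every nonzero principal congruence $\delta<\gamma$ is join-irreducible, so $\delta\leq\alpha$ or $\delta\leq\beta$. Hence $\alpha$ and $\beta$ are exactly the lower covers of $\gamma$ in $\Princ L$, and $\gamma$ is a binary join.
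\end{proof}

\section{Dimension three or more}\label{S:three}

In this section, $L$ is a semimodular lattice of finite length with $\Con L$ finite. Every join-irreducible congruence of $L$ is a color.

Let a maximal chain contain $x\prec y\prec z$, and let $x\prec y'\prec z$ with $y'\neq y$. Replacing $y$ by $y'$ is a \emph{flip}. We start with the classical Jordan--H\"older argument; compare G.~Gr\"atzer and J.\,B.~Nation \cite{GN}.

\begin{lemma}\label{L:flip}
Any two maximal chains of an interval $[u,v]$ of $L$ are connected by a sequence of flips. Each color occurs the same number of times on the two chains.
\end{lemma}

\begin{proof}
We induct on the length of $[u,v]$. Let the chains start with $u\prec y$ and $u\prec y'$. If $y=y'$, use induction in $[y,v]$. Otherwise, $z=y\vee y'$ covers $y$ and $y'$. Fix a maximal chain $C$ of $[z,v]$. By induction, the two chains are connected to $\{u,y\}\cup C$ and $\{u,y'\}\cup C$, respectively, and these differ by a flip. Finally, opposite sides of a covering square are perspective, so a flip merely interchanges two adjacent colors.
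\end{proof}

For edges $\ee$ and $\ff$, write $\ee\to\ff$ if $\ff$ is contained in $\ee\vee z$ (an \emph{up step}) or in $\ee\wedge z$ (a~\emph{down step}) for some $z$. Then $\con(\ff)\leq\con(\ee)$. The following is a form of the Prime-projectivity Lemma of G.~Gr\"atzer \cite{G15a}.

\begin{lemma}\label{L:spread}
If $\con(\ff)\leq\con(\ee)$, then there are edges $\ee=\ee_0\to\dots\to\ee_k=\ff$.
\end{lemma}

\begin{proof}
Every translate of $\ee$ has a maximal chain all of whose edges can be reached from $\ee$ in this way: at each step, take the image of the previous chain and refine it. By Lemma~\ref{L:Dilworth}, the edge $\ff$ is a translate of $\ee$.
\end{proof}

By \eqref{E:up}, up steps preserve colors. For down steps, we have a weaker statement.

\begin{lemma}\label{L:down}
Let $\ee=[x,y]$ be an edge of color $\alpha$, and let $[u,v]=\ee\wedge z$. Then every edge of $[u,v]$ has color $\leq\alpha$. If $u\prec w\leq v$, then $[u,w]\vee x=\ee$, and $[u,w]$ has color~$\alpha$.
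\end{lemma}

\begin{proof}
The congruence $\alpha$ collapses $[u,v]$. We have $w\nleq x$, because $x\wedge v=u$. So $w\vee x=y$, and \eqref{E:up} applies.
\end{proof}

For distinct colors $\alpha$ and $\beta$, write $\alpha\lhd\beta$ if, on every maximal chain of $L$, all edges of color $\alpha$ are below all edges of color $\beta$. By Lemma~\ref{L:flip}, every color occurs on every maximal chain. Therefore, $\lhd$ is a strict order.

\begin{lemma}\label{L:separate}
If $\alpha,\beta$ are colors and $\alpha\vee\beta$ is not principal, then $\alpha\lhd\beta$ or $\beta\lhd\alpha$.
\end{lemma}

\begin{proof}
Note that $\alpha$ and $\beta$ are incomparable. Let $n(x)$ be the number of edges of color $\beta$ on a maximal chain of $[0,x]$. This is well defined by Lemma~\ref{L:flip}. For an edge $\ee=[x,y]$ of color $\alpha$, put $n(\ee)=n(x)$. We first verify that
\begin{equation}\label{E:count}
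 n(\ee\vee z)=n(\ee)\quad\text{if $\ee\vee z$ is nontrivial.}
\end{equation}
Take a chain $x=z_0\prec\dots\prec z_m=x\vee z$. By \eqref{E:up}, each $[z_j,z_j\vee y]$ is an edge of color~$\alpha$. If $[z_{j-1},z_j]$ had color $\beta$, then $\con(z_{j-1},z_j\vee y)$ would equal $\alpha\vee\beta$. So no edge of this chain has color $\beta$, and \eqref{E:count} follows.

Next we show that $n(\ee)=n(\ff)$ for any two edges of color $\alpha$. Colors never increase along a sequence provided by Lemma~\ref{L:spread}, so all its terms have color $\alpha$. Thus we may assume that $\ee\to\ff$. For an up step, use \eqref{E:count}. For a down step, let $\ff\subseteq[u,v]$, with the notation of Lemma~\ref{L:down}. Applying \eqref{E:count} to $[u,w]$, we get $n(\ee)=n(u)$. Since $\beta\nleq\alpha$, no edge of $[u,v]$ has color $\beta$. Hence $n(\ff)=n(u)$ as well.

So there is a number $k$ such that, on every maximal chain, every edge of color $\alpha$ has exactly $k$ edges of color $\beta$ below it. By the same argument with the roles reversed, no edge of color $\alpha$ lies between two edges of color $\beta$. Therefore, $k=0$ or $k=n(1)$, that is, $\alpha\lhd\beta$ or $\beta\lhd\alpha$.
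\end{proof}

\begin{lemma}\label{L:cover}
Let $\beta$ cover $\alpha$ in the ordered set of colors. If $\alpha\lhd\gamma\lhd\beta$ or $\beta\lhd\gamma\lhd\alpha$, then $\gamma\leq\beta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:spread} to an edge of color $\beta$ and an edge of color $\alpha$. Only these two colors occur in the sequence. So it has a step $\ee\to\ff$ with $\con(\ee)=\beta$ and $\con(\ff)=\alpha$. This is a down step, say $\ff\subseteq\ee\wedge z$. Take a maximal chain of $\ee\wedge z$ through $\ff$. By Lemma~\ref{L:down}, its first edge has color $\beta$ and all its edges have color $\leq\beta$. Extending it to a maximal chain of $L$, we see that $\gamma$ is one of these colors.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:parts}(ii)}]
Let $L$ be an irreducible representation, and identify $P-\{0\}$ with the set of colors. Define $\alpha\sqsubset\beta$ iff $\alpha\lhd\beta$ and $\alpha,\beta$ are incomparable in $P$. The join of two incomparable colors is not principal. So by Lemma~\ref{L:separate}, any two incomparable elements of $P$ are comparable under $\sqsubset$. It remains to verify transitivity.

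Let $\alpha\sqsubset\gamma\sqsubset\beta$. Then $\alpha\lhd\beta$. Assume that $\alpha$ and $\beta$ are comparable in $P$, and take a maximal chain in the interval of $P$ that they bound. Both ends of this chain are incomparable with $\gamma$, hence so is every member $\delta$. Thus $\delta\lhd\gamma$ or $\gamma\lhd\delta$, by Lemma~\ref{L:separate}. The two ends are on different sides of $\gamma$, so the same is true of two consecutive members. This contradicts Lemma~\ref{L:cover}.

Hence $\alpha\sqsubset\beta$, and $\sqsubset$ is a conjugate order of $P$.
\end{proof}

\section{Dimension at most two, the construction}\label{S:constr}

\subsection{Preliminaries}
Let $P$ be a finite bounded ordered set with a conjugate order~$\sqsubset$. If $|P|\leq2$, then $P$ is an irreducible representation of itself. So we assume that $R=P-\{0,1\}$ has $n\geq1$ elements. The symbol $<$ on $R$, and the word ``maximal'', refer to the order of~$P$.

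A \emph{ranking} is a map $f\colon R\to\{1,\dots,n+1\}$ such that $p\sqsubset q$ implies $f(p)<f(q)$. Let $\Phi$ be the set of rankings. A linear extension of $\sqsubset$ can be numbered from $1$ or from $2$, so $|\Phi|\geq2$.

Let $G=(\mathbb Z/2^{n+2}\mathbb Z)^\Phi$, and let $T$ be the subgroup lattice of $G$, a finite modular lattice. For $H\in T$ and $f\in\Phi$, let $2^{h_f(H)}$ be the order of the projection of $H$ to the coordinate $f$. The subgroups of a cyclic $2$-group form a chain, so
\begin{equation}\label{E:max}
 h_f(H+K)=\max\{h_f(H),h_f(K)\}.
\end{equation}
If $H\prec H'$, then $H$ has index $2$ in $H'$, and so
\begin{equation}\label{E:step}
 h_f(H')\leq h_f(H)+1.
\end{equation}
Let $G(f,k)$ be the subgroup of order $2^k$ of the $f$-th direct summand of $G$.

\begin{lemma}\label{L:T}
Any two edges of $T$ are connected by perspectivities between edges.
\end{lemma}

\begin{proof}
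Build a maximal chain $C$ of $T$ from direct sums of the groups $G(f,k)$, raising one coordinate at a time and running through $\Phi$ cyclically. Two consecutive steps raise different coordinates. So they span an interval isomorphic to the subgroup lattice $\mathsf M_3$ of $(\mathbb Z/2\mathbb Z)^2$. Hence all edges of $C$ are connected. By Lemma~\ref{L:flip}, every edge of $T$ is connected to an edge of $C$.
\end{proof}

\subsection{The construction}
Let $M$ be the direct product of $T$ and the lattice of all subsets of $R$. Then $M$ is modular. For $H\in T$, define the set of \emph{required} elements:
\[
 \Req H=\{\,p\in R\mid f(p)<h_f(H)\text{ for some }f\in\Phi\,\}.
\]

\begin{definition}
Let $(H,X)\in M$. The ranking $f$ \emph{supports} $p\in R$ in $(H,X)$ if one of the following holds:
\begin{enumerate}
\item $f(p)<h_f(H)$;
\item $f(p)=h_f(H)$, and $X$ contains every $q\in R$ with $q>p$ and $f(q)=f(p)$.
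\end{enumerate}
Let $L$ consist of those $(H,X)\in M$ for which $\Req H\subseteq X$ and every element of $X$ is supported in $(H,X)$ by some ranking.
\end{definition}

Support is monotone: if $f$ supports $p$ in $(H,X)$, then it does so in every larger element of $M$. Note also that $(H,\Req H)\in L$ for all $H\in T$. In particular, $(0,\varnothing)$ and $(G,R)$ belong to $L$.

\subsection{$L$ is a semimodular lattice}
We order $L$ as a subset of $M$.

\begin{lemma}\label{L:lattice}
$L$ is a lattice, and its joins are those of $M$. The meet is given by
\[
 (H,X)\wedge(K,Y)=(H\cap K,Z),
\]
where $Z$ is the set of those $p\in X\cap Y$ that are supported in $(H\cap K,X\cap Y)$.
\end{lemma}

\begin{proof}
By \eqref{E:max}, $\Req(H+K)=\Req H\cup\Req K$. Since support is monotone, $L$ is closed under the joins of $M$.

Monotonicity also shows that every lower bound of $(H,X)$ and $(K,Y)$ in $L$ is below $(H\cap K,Z)$. So we only have to check that this pair is in $L$. We have $\Req(H\cap K)\subseteq Z$, and these elements are supported by clause (i). Let $p$ be any other element of $Z$. Then some $f$ supports $p$ in $(H\cap K,X\cap Y)$ by clause (ii). Every $q>p$ with $f(q)=f(p)$ is in $X\cap Y$ and is supported there by the same $f$, so $q\in Z$. Thus $f$ supports $p$ in $(H\cap K,Z)$.
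\end{proof}

We obtain semimodularity in the way familiar from antimatroids, see \cite{KLS}.

\begin{lemma}\label{L:semimod}
Every edge of $L$ is an edge of $M$, and $L$ is semimodular.
\end{lemma}

\begin{proof}
Let $(H,X)<(K,Y)$ in $L$. We find an element of $L$ that covers $(H,X)$ in $M$ and is $\leq(K,Y)$.

First, let $H=K$. Choose $p$ maximal in $Y-X$. Every $q>p$ in $Y$ is in $X$, so a ranking that supports $p$ in $(H,Y)$ supports it in $(H,X)$. We take $(H,X\cup\{p\})$.

Second, let $H\prec H'\leq K$ in $T$. If $\Req H'\subseteq X$, we take $(H',X)$. Otherwise, choose $p$ maximal in $\Req H'-X$, and choose $f$ with $f(p)<h_f(H')$. Since $p\notin\Req H$, we get $f(p)=h_f(H)$ from \eqref{E:step}. Every $q>p$ with $f(q)=f(p)$ is in $\Req H'$, and so it is in $X$ by the choice of $p$. Thus $f$ supports $p$ in $(H,X)$. Also $p\in\Req K\subseteq Y$, so we take $(H,X\cup\{p\})$.

This proves the first statement. The second follows, because $M$ is semimodular and $L$ has the same joins as $M$.
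\end{proof}

\section{The congruences of $L$}\label{S:congr}

By Lemma~\ref{L:semimod}, $L$ has two kinds of edges. A \emph{$p$-edge}, for $p\in R$, has the form $(H,X)\prec(H,X\cup\{p\})$. A \emph{$T$-edge} has the form $(H,X)\prec(H',X)$; we say that it lies \emph{over} the edge $[H,H']$ of $T$. Every maximal chain of $L$ has a $p$-edge for each~$p$. There is also a $T$-edge over each edge $[H,H']$, on any maximal chain from $(H,\Req H)$ to $(H',\Req H')$.

\begin{lemma}\label{L:Tedge}
Every $T$-edge has color $\one$.
\end{lemma}

\begin{proof}
Take two $T$-edges over $[H,H']$, with lower ends $(H,X)$ and $(H,Y)$. Joining with $(H,X\cup Y)$ takes both to the same edge, so they have the same color by~\eqref{E:up}. If $[H,H']$ is up perspective to the edge $[K,K']$ of $T$, then joining with $(K,\Req K)$ takes an edge over $[H,H']$ to an edge over $[K,K']$. By Lemma~\ref{L:T}, all $T$-edges therefore have the same color $\tau$.

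Let $f\neq g$ be rankings, and put $H=G(f,n+2)$ and $K=G(g,n+2)$. Then $\Req H=\Req K=R$. Only $T$-edges occur above $(H,R)$ and above $(K,R)$. So both elements are congruent to $(G,R)$ modulo $\tau$, and hence so is their meet. Now $H\cap K=0$, and nothing is supported in $(0,R)$, because rankings take positive values. So the meet is $(0,\varnothing)$, and $\tau=\one$.
\end{proof}

\begin{lemma}\label{L:force}
For each $p\in R$, all $p$-edges have the same color $\gamma_p$. If $p<q$ in $R$, then $\gamma_p\leq\gamma_q$.
\end{lemma}

\begin{proof}
Given two $p$-edges, join each with the lower end of the other. We get the same $p$-edge, so the first statement follows from \eqref{E:up}.

Let $p<q$. Then $p$ and $q$ are incomparable under $\sqsubset$. So $\sqsubset$ has a linear extension that lists first the elements $v$ with $v\sqsubset p$ or $v\sqsubset q$, then $p$, then $q$, and then the rest. Let $g(v)$ be the position of $v$ in this list, and let $k=g(p)$. Define $f$ to agree with $g$, except that $f(q)=k$. Then $f$ and $g$ are distinct rankings. Put
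\[
 H=G(f,k),\qquad K=G(f,k)+G(g,k),\qquad X=\{\,v\in R\mid g(v)<k\,\}.
\]
Then $\Req H=\Req K=X$. Since $f^{-1}(k)=\{p,q\}$ and $g^{-1}(k)=\{p\}$, the pairs
\[
 y=(H,X\cup\{p,q\}),\qquad z=(K,X\cup\{p\})
\]
are in $L$, and $[z,z\vee y]$ is a $q$-edge.

The element $p$ is not supported in $(H,X\cup\{p\})$. Indeed, $f$ does not support it, because $q$ is missing, and $h_{f'}(H)=0$ for every other ranking $f'$. So $z\wedge y=(H,X)$, by Lemma~\ref{L:lattice}. Meeting our $q$-edge with $y$, we conclude that $\gamma_q$ collapses $[(H,X),y]$. This interval contains a $p$-edge.
\end{proof}

\begin{lemma}\label{L:noforce}
Let $p,q\in R$. Then $\gamma_q\neq\one$, and $\gamma_p\leq\gamma_q$ implies that $p\leq q$.
\end{lemma}

\begin{proof}
Let $D=\{\,v\in R\mid v\leq q\,\}$. Define the equivalence $\theta$ on $L$ by
\[
 (H,X)\equiv(K,Y)\pmod\theta\quad\text{iff}\quad H=K\text{ and }X-D=Y-D.
\]
It is compatible with joins. In Lemma~\ref{L:lattice}, whether $v\in Z$ depends only on $H\cap K$ and on which elements $\geq v$ belong to $X\cap Y$. If $v\notin D$, then none of these elements is in $D$. So $\theta$ is compatible with meets.

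The congruence $\theta$ collapses the $q$-edges, hence $\gamma_q\leq\theta$. It collapses no $T$-edge, and no $p$-edge with $p\nleq q$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:parts}(iii)}]
Let $(H,X)<(K,Y)$ in $L$, and let $\gamma$ be the congruence generated by this pair. If $H\neq K$, then the interval contains a $T$-edge, so $\gamma=\one$.

Let $H=K$. We claim that $Y-X$ is a chain in $P$. Otherwise, it has elements $p\sqsubset q$. Some ranking $f$ supports $q$ in $(H,Y)$, so
\[
 f(p)<f(q)\leq h_f(H).
\]
Then $p\in\Req H\subseteq X$, a contradiction. Now $\gamma$ is the join of the $\gamma_p$ with $p\in Y-X$. By Lemma~\ref{L:force}, $\gamma=\gamma_q$, where $q$ is the greatest element of $Y-X$.

Therefore, $\Princ L=\{\zero,\one\}\cup\{\,\gamma_p\mid p\in R\,\}$. This is isomorphic to $P$ by Lemmas \ref{L:force} and~\ref{L:noforce}. Its nonzero members are colors, so the representation is irreducible.
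\end{proof}

\section{Modular lattices}\label{S:modular}

In this section, $L$ is a modular lattice with $\Con L$ finite. It need not have any edges, so we work with intervals. For a join-irreducible congruence $\alpha$, an \emph{$\alpha$-interval} is an interval $I$ with $\con(I)=\alpha$. We say that $[x,x']$ is \emph{below} $[y,y']$ if $x'\leq y$.

\begin{lemma}\label{L:inside}
If $\alpha$ is join-irreducible and $\alpha\leq\con(I)$, then $I$ contains an $\alpha$-interval.
\end{lemma}

\begin{proof}
Let $I=[x,y]$, and let $[u,v]\subseteq I\vee z$. Then $[u,v]\wedge y\subseteq I$. By modularity, $([u,v]\wedge y)\vee z=[u,v]$. So $[u,v]$ generates the same congruence as a subinterval of~$I$. By duality and induction, the same holds for every subinterval of every translate of~$I$.

Now apply Lemma~\ref{L:Dilworth} to $I$ and any $\alpha$-interval. Since $\alpha$ is join-irreducible, one of the translates of $I$ obtained generates $\alpha$.
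\end{proof}

Here is the counterpart of Lemma~\ref{L:separate}.

\begin{lemma}\label{L:modsep}
Let $\alpha,\beta$ be join-irreducible congruences whose join is not principal. If some $\alpha$-interval is below a $\beta$-interval, then no $\beta$-interval is below an $\alpha$-interval.
\end{lemma}

\begin{proof}
The congruences $\alpha$ and $\beta$ are incomparable. Let $\delta$ be the join of all join-irreducible congruences that are $<\alpha$ or $<\beta$. By distributivity, $\alpha\vee\delta$ and $\beta\vee\delta$ are distinct covers of $\delta$. If $\con(x,y)\vee\delta=\alpha\vee\beta$, then $\con(x,y)=\alpha\vee\beta$, because $\alpha$ and $\beta$ are join-prime. So in $L/\delta$, the images of $\alpha$ and $\beta$ are distinct atoms whose join is not principal. Passing to this quotient, we may assume that $\alpha$ and $\beta$ are atoms. Then every nontrivial translate of an $\alpha$-interval is an $\alpha$-interval, and similarly for~$\beta$.

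For an $\alpha$-interval $I=[x,x']$ and a $\beta$-interval $J=[y,y']$, the following four conditions are equivalent:
\begin{enumerate}
\item[(a)] $I\vee y$ is trivial;
\item[(b)] $I\wedge y'$ is nontrivial;
\item[(c)] $J\wedge x'$ is trivial;
\item[(d)] $J\vee x$ is nontrivial.
\end{enumerate}
Indeed, by modularity, (a) implies that $I\wedge y=(I\wedge y')\wedge y$ is nontrivial, which gives~(b). If (b) holds and (c) fails, then $[x\wedge y,x'\wedge y']$ contains an $\alpha$-interval and a $\beta$-interval. It is collapsed by $\alpha\vee\beta$, so it generates $\alpha\vee\beta$, a contradiction. If (c) holds, then $J\wedge x$ is trivial, and modularity gives (d). Finally, if (d) holds and (a) fails, then $[x\vee y,x'\vee y']$ generates $\alpha\vee\beta$, again a contradiction.

Say that $I$ \emph{precedes} $J$ if these conditions hold. Define ``$J$ precedes $I$'' symmetrically, that is, $J\vee x$ is trivial. By (d), exactly one of the two intervals precedes the other.

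Let $I$ precede $J$. Condition (a) passes from $I$ to $I\vee z$, and condition (c) passes from $I$ to $I\wedge z$. So every nontrivial translate of $I$ precedes $J$. By Lemma~\ref{L:Dilworth}, any $\alpha$-interval $I'$ can be subdivided into such translates. Joining with $y$ makes each of them trivial, so $I'$ satisfies (a).

Thus whether $I$ precedes $J$ does not depend on the choice of $I$. By symmetry, it does not depend on the choice of $J$. Since an interval that is below another one precedes it, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:parts}(iv)}]
Let $L$ be an irreducible representation, identify $P$ with $\Princ L$, and assume that $P$ is not a chain. Then $\one$ is join-irreducible, and Lemma~\ref{L:modsep} applies to any two incomparable elements of $P$.

Let $\sigma\in P-\{\zero,\one\}$. By Lemma~\ref{L:inside}, a $\one$-interval $[x,y]$ contains a $\sigma$-interval $[u,v]$. Since
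\[
 \one=\con(x,u)\vee\sigma\vee\con(v,y),
\]
one of $[x,u]$ and $[v,y]$ is a $\one$-interval. So we can fix a $\sigma$-interval $I_\sigma$ and a $\one$-interval $J_\sigma$, one of which is below the other. By Lemma~\ref{L:inside}, $J_\sigma$ contains an $\alpha$-interval for every nonzero $\alpha\in P$.

First, incomparable $\alpha,\beta\in P$ have no upper bound $\sigma\neq\one$ in $P$. Otherwise, both $I_\sigma$ and $J_\sigma$ would contain an $\alpha$-interval and a $\beta$-interval, contradicting Lemma~\ref{L:modsep}. Since $P$ is not a chain, it follows that $P$ has at least two dual atoms.

Second, assume that $P$ has three distinct dual atoms. For two of them, say $\alpha$ and $\beta$, the position of $I_\alpha$ relative to $J_\alpha$ is the same as that of $I_\beta$ relative to $J_\beta$. Now $J_\alpha$ contains a $\beta$-interval and $J_\beta$ contains an $\alpha$-interval. This also contradicts Lemma~\ref{L:modsep}.

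So $P$ has exactly two dual atoms, and its unit is a binary join.
\end{proof}

\section{Lattices with no edges}\label{S:dense}

We now prove Theorem~\ref{T:dense}. Let $P$ be a bounded ordered set. We may assume that $|P|\geq2$. Put $R=P-\{0,1\}$. As in \cite{G13}, we use a frame with one piece for each element of $R$ and one for each comparability.

\subsection{The construction}
Let $S$ be the direct limit of the subspace lattices of $\mathbb F_2^{2^k}$, $k\geq1$, under the embeddings $U\mapsto U\times U$. These lattices are simple, and the embeddings preserve the bounds and double the dimensions. So $S$ is a bounded simple lattice with no edges.

Let $A_0$ consist of the bounds $0,1$ and the elements $c_1,c_2,c_3$, $a_p$ for $p\in R$, and $b_{pq}$ for $p<q$ in $R$. Apart from the bounds, the only comparabilities are $b_{pq}<a_p$ and $b_{pq}<a_q$. Then $A_0$ is a lattice of length at most three. Every element other than the bounds forms an $\mathsf M_3$ with $0$, $1$, and two of the $c_i$. If $b_{pq}$ is congruent to one of $a_p,a_q$, then the other is congruent to $1$. Hence $A_0$ is simple.

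Form the lattice $A$ by inserting in each edge $u\prec v$ of $A_0$ a copy of $S$ with bounds $u$ and $v$. The new elements are comparable with elements outside their copy only through $u$ and $v$. The lattice $A_0$ and the copies are sublattices of $A$, and every nontrivial interval of $A$ contains a nontrivial interval of a copy. So $A$ is simple and has no edges.

For $r\in R$, let $U_r$ consist of $a_r$ and the new elements inserted in the edges of the form $b_{pq}\prec a_r$. We attach a bounded lattice $S_t$ to each $t\in A$:
\begin{enumerate}
\item for $t\in U_r$, it is a copy of $S$, \emph{labeled} $r$;
\item for $t=b_{pq}$, it is the glued sum of a lower copy of $S$, labeled $q$, and an upper copy of $S$, labeled $p$, with common element $e$;
\item for all other $t$, it is a singleton.
\end{enumerate}

For $s\leq t$, define $\varphi_{st}\colon S_s\to S_t$ as follows. It is the identity if $s=t$, or if $s,t$ lie in the same $U_r$. For $s=b_{pq}$ and $t\in U_q$, it is $x\mapsto x\wedge e$, with the lower copy identified with $S_t$. For $s=b_{pq}$ and $t\in U_p$, it is $x\mapsto x\vee e$, with the upper copy identified with $S_t$. In the remaining cases, $S_s$ or $S_t$ is a singleton, and $\varphi_{st}$ is the zero map.

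If $s<t<u$ and neither $S_s$ nor $S_u$ is a singleton, then $t,u$ lie in the same $U_r$. It follows that $\varphi_{tu}\varphi_{st}=\varphi_{su}$ whenever $s\leq t\leq u$. For $y\in S_t$, there is a largest $x$ with $\varphi_{st}(x)\leq y$; denote it by $\psi_{st}(y)$. For the projection $x\mapsto x\vee e$, the map $\psi_{st}$ is the inclusion of the upper copy. For $x\mapsto x\wedge e$, it is the inclusion of the lower copy, except that it takes the unit of $S_t$ to the unit of $S_s$.

Let $L=\{\,(t,x)\mid t\in A,\ x\in S_t\,\}$, with $(s,x)\leq(t,y)$ iff $s\leq t$ and $\varphi_{st}(x)\leq y$. This is a bounded lattice. With $u=s\vee t$ and $v=s\wedge t$, its operations are
\begin{equation}\label{E:ops}
\begin{aligned}
 (s,x)\vee(t,y)&=(u,\ \varphi_{su}(x)\vee\varphi_{tu}(y)),\\
 (s,x)\wedge(t,y)&=(v,\ \psi_{vs}(x)\wedge\psi_{vt}(y)).
\end{aligned}
\end{equation}
We regard each $S_t$ as a sublattice of $L$; it has no edges. If $(s,x)<(t,y)$ and $s<t$, choose $w$ with $s<w<t$. Then $(w,\varphi_{sw}(x))$ is strictly between the two elements. So $L$ has no edges.

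\subsection{The congruences}
Let $\kappa$ be the kernel of the projection $L\to A$. If a congruence $\gamma$ is not below $\kappa$, then $\gamma\vee\kappa=\one$, since $A$ is simple. The $\kappa$-class of the zero is a singleton, so $\gamma$ collapses the zero with some $z>0$. Either $z=1$, or $z$ forms an $\mathsf M_3$ with the bounds and two of the elements $(c_i,0)$. In both cases, $\gamma=\one$.

For $r\in R$, let $\gamma_r=\con((a_r,0),(a_r,1))$. Consider a copy of $S$ labeled $r$ in $S_t$. Joining with $(a_r,0)$ takes its bounds to $(a_r,0)$ and $(a_r,1)$. Meeting these two elements with $(t,1)$ gives an interval containing the copy. Since $S$ is simple, every nontrivial interval of the copy generates $\gamma_r$.

For $t=b_{pq}$ and $r=q$, the interval obtained by this meet is all of $S_t$. Hence $\gamma_p\leq\gamma_q$, and every nontrivial interval of $S_t$ generates $\gamma_p$ or $\gamma_q$. We conclude that
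\[
 \Princ L=\{\zero,\one\}\cup\{\,\gamma_r\mid r\in R\,\},
\]
where $\zero<\gamma_r\leq\kappa<\one$, and $r\mapsto\gamma_r$ is isotone.

Finally, fix $r\in R$. Let $\theta$ be the least equivalence on $L$ that collapses every copy whose label is $\leq r$. It is a congruence on each $S_t$. If it collapses the lower copy in $S_{b_{pq}}$, then it collapses the upper one as well. From this we see that all the maps $\varphi_{st}$ and $\psi_{st}$ preserve $\theta$. By \eqref{E:ops}, $\theta$ is a congruence of $L$. Now $\gamma_p\leq\theta$ iff $p\leq r$, so $\gamma_p\leq\gamma_r$ implies that $p\leq r$. Thus $\Princ L\cong P$, and Theorem~\ref{T:dense} is proved.

\section{Proving Theorem~\ref{T:main}}\label{S:proof}

\subsection{The theorem and the illustrations}
Let $P$ be a finite bounded ordered set with no binary join. By Theorem~\ref{T:parts}(i), all its representations are irreducible. So Theorem~\ref{T:main}(i) follows from Theorem~\ref{T:parts}(ii) and (iii).

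If a modular lattice represents $P$, then $P$ is a chain by Theorem~\ref{T:parts}(iv). Conversely, let $P$ be a finite chain. By \cite{S74}, there is a modular lattice $L$ with $\Con L\cong P$. Every nonzero congruence of $L$ is join-irreducible, hence principal. So $L$ represents $P$, which proves Theorem~\ref{T:main}(ii).

Illustration~\ref{I:five} is now immediate. For Illustration~\ref{I:nine}, assume that $P_9$ has a conjugate order $\sqsubset$. We may number the atoms so that $a_1\sqsubset a_2\sqsubset a_3$. Since $a_2<b_2$, transitivity rules out $b_2\sqsubset a_1$ and $a_3\sqsubset b_2$. Therefore, $a_1\sqsubset b_2\sqsubset a_3$. If $c\sqsubset b_2$, then $c\sqsubset a_3$. If $b_2\sqsubset c$, then $a_1\sqsubset c$. Both are impossible, because $c$ is above all the atoms. So $P_9$ has dimension at least three, and Theorem~\ref{T:main}(i) applies.

\subsection{An application}
We close by showing that the two illustrations are typical.

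\begin{corollary}\label{C:almost}
Choose an order on $\{1,\dots,n\}$ uniformly at random, and form $P$ by adding a zero and a unit. With probability tending to $1$ as $n\to\infty$, no finite semimodular lattice and no modular lattice represents $P$.
\end{corollary}

\begin{proof}
There are at least $2^{\lfloor n^2/4\rfloor}$ orders on $\{1,\dots,n\}$, and at most $(n!)^2$ of them have dimension at most two. By Theorem~\ref{T:main}, it remains to show that almost no $P$ has a binary join.

By D.\,J.~Kleitman and B.\,L.~Rothschild \cite{KR}, almost every order has a partition into antichains $X_1,X_2,X_3$, each of size at least $n/5$, such that all comparabilities go from a smaller index to a larger one, and all of $X_1$ is below all of $X_3$. Given such a partition, the comparabilities between consecutive layers can be chosen freely. Call a choice \emph{good} if every element is comparable with at least three elements of each adjacent layer. The proportion of bad choices is $O(n^32^{-n/5})$, uniformly in the partition. The order resulting from a good choice determines its partition. So the orders resulting from bad choices are a vanishing proportion of all orders.

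For a good choice, no element of $P$ has exactly two lower covers.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C16}
G. Cz\'edli, \emph{The ordered set of principal congruences of a countable lattice}, Algebra Universalis \textbf{75} (2016), 351--380.

\bibitem{DM}
B. Dushnik and E.\,W. Miller, \emph{Partially ordered sets}, Amer. J. Math. \textbf{63} (1941), 600--610.

\bibitem{LTF}
G. Gr\"atzer, \emph{Lattice Theory: Foundation}, Birkh\"auser, Basel, 2011.

\bibitem{G13}
G. Gr\"atzer, \emph{The order of principal congruences of a bounded lattice}, Algebra Universalis \textbf{70} (2013), 95--105. Numbering as in arXiv:1302.4163.

\bibitem{G15a}
G. Gr\"atzer, \emph{Congruences and prime-perspectivities in finite lattices}, Algebra Universalis \textbf{74} (2015), 351--359.

\bibitem{G15b}
G. Gr\"atzer, \emph{Homomorphisms and principal congruences of bounded lattices}, arXiv:1507.03270.

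\bibitem{GLa}
G. Gr\"atzer and H. Lakser, \emph{Some preliminary results on the set of principal congruences of a finite lattice}, arXiv:1705.05319.

\bibitem{GLb}
G. Gr\"atzer and H. Lakser, \emph{Minimal representations of a finite distributive lattice by principal congruences of a lattice}, arXiv:2104.14693.

\bibitem{GLS}
G. Gr\"atzer, H. Lakser, and E.\,T. Schmidt, \emph{Congruence lattices of finite semimodular lattices}, Canad. Math. Bull. \textbf{41} (1998), 290--297.

\bibitem{GN}
G. Gr\"atzer and J.\,B. Nation, \emph{A new look at the Jordan--H\"older theorem for semimodular lattices}, Algebra Universalis \textbf{64} (2010), 309--311.

\bibitem{GS}
G. Gr\"atzer and E.\,T. Schmidt, \emph{The order of principal congruences of a semimodular lattice}, preprint dated March 17, 2013, arXiv:1303.4088.

\bibitem{KR}
D.\,J. Kleitman and B.\,L. Rothschild, \emph{Asymptotic enumeration of partial orders on a finite set}, Trans. Amer. Math. Soc. \textbf{205} (1975), 205--220.

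\bibitem{KLS}
B. Korte, L. Lov\'asz, and R. Schrader, \emph{Greedoids}, Springer, Berlin, 1991.

\bibitem{S74}
E.\,T. Schmidt, \emph{Every finite distributive lattice is the congruence lattice of some modular lattice}, Algebra Universalis \textbf{4} (1974), 49--57.

\end{thebibliography}

\end{document}
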